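\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}

\title{On a direct proof of stability of traveling waves for branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tkachov's theorem on the limit law of the left-most particle of a spatially homogeneous branching Markov process, and on the convergence of the associated equation to its slowest traveling wave.
The proof does not use A\"{i}d\'{e}kon's theorem or any other limit theorem for branching random walks.
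The first moment of the exponentially weighted solution is almost decreasing, so it has a limit, and a Duhamel formula for a killed random walk turns this limit into the position of the wave.
\end{abstract}

\section{Introduction}

The solution of the Fisher--KPP equation with step initial data approaches the slowest traveling wave, with a logarithmic delay \cite{Bra}.
Tkachov \cite{Tka} extended this to equations generated by branching Markov processes, such as $\partial_tu=J*u-2u+u^2$ with a probability density $J$.
He deduced the result from A\"{i}d\'{e}kon's theorem on branching random walks \cite{Aid}, which has a long proof.
We prove it directly from the equation, under the same assumptions.

Let $\X$ be a spatially homogeneous $(X^0,\pi)$-branching Markov process on $\R$ in the sense of \cite{INW,Tka}.
A particle follows the Markov process $X^0$ until its branching time $\tau$, and is then replaced by a finite, possibly empty, configuration with law $\pi(X^0_{\tau-},\cdot)$.
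We write $\P_{\{x\}}$ for the law of $\X$ started from one particle at $x$, and $\P=\P_{\{0\}}$.
Sums and products over configurations count multiplicities.
The process is right-continuous and has the \emph{branching property}: given the past up to time $s$, the configuration $\X_{s+t}$ is distributed as the union of independent copies of $\X_t$, shifted by the points of $\X_s$.

The \emph{S-equation} with initial value $f$ is
\begin{equation}\label{eq:S}
u(x,t)=\mathbb{E}^0_x[f(X^0_t);\,t<\tau]
+\int_0^t\!\!\int_\R \mathbb{P}^0_x(\tau\in ds,\,X^0_{\tau-}\in dy)\int\pi(y,d\mathbf z)\prod_{z\in\mathbf z}u(z,t-s).
\end{equation}
By a theorem of Ikeda, Nagasawa and Watanabe \cite[III, Corollary~2, p.~114]{INW}, for Borel $0\le f\le1$ its minimal non-negative solution is
\begin{equation}\label{eq:INW}
u(x,t)=\E_{\{x\}}\prod_{y\in\X_t}f(y),
\end{equation}
where the product is $0$ after an explosion.

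Put $N(\la)=\sum_{y\in\X_1}e^{-\la y}$ and $\psi(\la)=\ln\E N(\la)$.
The assumptions of \cite{Tka} are as follows.
\begin{itemize}
\item[(A1)] For $f\equiv1$, the only solution of \eqref{eq:S} is $u\equiv1$. By \eqref{eq:INW}, $\X$ then does not explode.
\item[(A2)] $0<\psi(0)<\infty$, and $\la_0:=\sup\{\la\ge0:\psi(\la)<\infty\}>0$.
\item[(A3)] The infimum $c_*:=\inf_{\la>0}\psi(\la)/\la$ is attained at some $\la_*>0$.
\item[(A4)] $\la_*<\la_0$, $\psi'(\la_*)=c_*$, and for some $\delta\in(0,\la_0-\la_*)$,
\[
\E\big[N(0)^2+N(0)N(\la_*)+N(\delta)N(\la_*)\big]<\infty.
\]
\end{itemize}
We call $\X_1$ \emph{non-lattice} if $\P(\X_1\subset h\Z+b)<1$ for all $h>0$ and $b\in\R$.
The left-most particle and the derivative martingale are
\[
M_t=\min\X_t\quad(\min\varnothing=+\infty),\qquad
D_n=\sum_{y\in\X_n}\la_*(y+c_*n)\,e^{-\la_*(y+c_*n)}.
\]

\begin{thm}[\cite{Tka}]\label{thm:main}
Assume \textup{(A1)--(A4)} and that $\X_1$ is non-lattice.
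Then $D_n$ converges almost surely to a limit $D_\infty\in[0,\infty)$.
There is $C_*\in\R$ such that, with
\[
\theta(t)=c_*t-\frac{3}{2\la_*}\ln t+C_*,\qquad \phi(x)=\E\exp\big(-e^{-\la_*x}D_\infty\big),
\]
the following hold.
\begin{enumerate}
\item For every $x\in\R$, $\P(M_t+\theta(t)\ge-x)\to\phi(x)$ as $t\to\infty$.
\item The minimal non-negative solution of \eqref{eq:S} with $f=\1_{[0,\infty)}$ is
\[
u(x,t)=\P_{\{x\}}(M_t\ge0)=\P(M_t\ge-x).
\]
\item For every $x\in\R$, $u(x+\theta(t),t)\to\phi(x)$ as $t\to\infty$.
The function $\phi$ is monotone, $(x,t)\mapsto\phi(x-c_*t)$ solves \eqref{eq:S}, and
\[
\phi(+\infty)=1,\qquad \phi(-\infty)=\P(D_\infty=0)<1.
\]
\end{enumerate}
\end{thm}

The proof also identifies the constant. With $\sigma^2=\la_*^2\psi''(\la_*)$,
\begin{equation}\label{eq:constant}
C_*=\frac{\ln(\kappa\alpha)}{\la_*},\qquad
\kappa=\frac{\sqrt{2/\pi}}{\sigma^3},\qquad
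\alpha=\lim_{t\to\infty}\int_0^\infty xe^x\Big(1-u\big(c_*t+\tfrac{x}{\la_*},t\big)\Big)dx.
\end{equation}

\section{Discussion}

The proof in \cite{Tka} applies A\"{i}d\'{e}kon's theorem to every dyadic skeleton of $\X$.
It verifies the hypotheses of that theorem through moment equations, and reaches real times by a uniform continuity estimate.
For the largest fragment of a compensated fragmentation, Dadoun \cite[Section~2.3]{Dad} passes from skeletons to real times by the Croft--Kingman lemma.
Both arguments leave the main difficulty to the discrete-time theory, where \cite{Aid} uses spinal decompositions and a detailed study of a killed branching random walk.
Bramson, Ding and Zeitouni \cite{BDZ} gave a shorter proof by a refined second moment method with curved barriers.
They assume independent displacements of siblings, which the skeletons of $\X$ generally do not have.

Our proof has three steps.
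First, we show that the integral in \eqref{eq:constant} is decreasing up to a summable error, and that its limit is positive (Proposition~\ref{prop:moment}).
A crude upper bound on the solution is enough for both facts.
Second, we read the tail of $M_t$ from a Duhamel formula with one flat barrier (Proposition~\ref{prop:tail}).
Third, we condition on the first few units of time.
We need no spine, no second moment count of particles and no prior tightness estimate.
Time is real throughout, so nothing has to be interpolated.

Apart from \eqref{eq:INW}, the only imported result is Theorem~\ref{thm:walk}, which concerns a single random walk.
Estimates of this kind are also inputs to \cite{Aid} and \cite{BDZ}.
We do use (A4), so we do not recover A\"{i}d\'{e}kon's theorem under his weaker moment conditions.

Several of the ideas are known.
Comparison with a linear Dirichlet problem is the basis of the PDE proofs of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR,NRR}.
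See Graham \cite{Gra} for the logarithmic delay with nonlocal diffusion.
For branching Brownian motion, a formula like \eqref{eq:constant} goes back to Bramson \cite{Bra}.
Hu \cite{Hu} obtains a sharp upper bound for the Fisher--KPP equation on $\Z^d$ from the mass and the first moment of the weighted solution, in two passes and with a stopped walk.
Our upper bounds follow the same pattern; convergence of the shift is not claimed in \cite{Hu}.
The last step is the argument of Lalley and Sellke \cite{LS}, in the form used in \cite{Aid,BDZ}.
Lemma~\ref{lem:mart} is classical, and we include a version of the proof of Biggins and Kyprianou \cite{BK}.

\section{A relation between the branching process and a random walk}

From now on the assumptions of Theorem~\ref{thm:main} are in force.
The letter $C$ denotes finite constants that depend only on the law of $\X$, and $x_+=\max\{x,0\}$.
Integrals without limits are over $\R$.
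We work with the rescaled configuration
\[
\Y_t=\{\la_*(y+c_*t):y\in\X_t\},
\]
which also has the branching property.

\begin{lem}\label{lem:walk}
There is a L\'{e}vy process $S$ such that, for Borel $f\ge0$,
\begin{equation}\label{eq:mto}
\E\sum_{v\in\Y_t}e^{-v}f(x+v)=\E f(x+S_t)=:P_tf(x).
\end{equation}
The variable $S_1$ is centered and non-lattice, has variance $\sigma^2>0$, and has finite exponential moments near the origin.
\end{lem}

\begin{proof}
By H\"older's inequality, $\psi$ is finite on $[0,\la_0)$.
For $\la$ in this interval, the function $t\mapsto\E\sum_{y\in\X_t}e^{-\la y}$ is measurable, multiplicative by the branching property, and positive by (A2).
Hence it equals $e^{t\psi(\la)}$.
Since $\psi(\la_*)=\la_*c_*$, the left side of \eqref{eq:mto} defines probability measures.
They form a convolution semigroup, and for $\beta$ near $0$,
\[
\ln\E e^{-\beta S_t}=t\big[\psi((1+\beta)\la_*)-(1+\beta)\la_*c_*\big].
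\]
Differentiation at $\beta=0$ gives the mean and the variance.
If $S_1\in h\Z+b$ almost surely, then $\Y_1\subset h\Z+b$ almost surely, which is excluded.
In particular $\sigma>0$.
\end{proof}

For $z\ge0$, let $\tau_z=\min\{n\in\mathbb N:z+S_n<0\}$, and define the killed transition operator
\[
Qf(z)=\E[f(z+S_1);\,z+S_1\ge0],\qquad\text{so that}\qquad Q^nf(z)=\E[f(z+S_n);\,\tau_z>n].
\]
It is classical that the function $R(z)=-\E S_{\tau_z}$, a multiple of the renewal function of the descending ladder heights, satisfies
\begin{equation}\label{eq:R}
QR=R,\qquad R(z)\sim z\quad(z\to\infty).
\end{equation}
The next theorem holds for every centered non-lattice random walk with a finite third moment.
Its first part is the ballot estimate \cite[Lemma~A.1]{AS}.
Its second part is the conditioned local limit theorem \cite[Theorem~1.3(2)]{GX}; see also \cite[Proposition~18]{Don}.

\begin{thm}\label{thm:walk}
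For all $y,z\ge0$ and $n\ge1$,
\begin{equation}\label{eq:ballot}
Q^n\1_{[y,y+1)}(z)\le C(1+z)(1+y)\,n^{-3/2}.
\end{equation}
For fixed $z\ge0$ and $\Delta>0$, as $n\to\infty$, uniformly in $y\in J_n:=[\ln n,\sqrt n/\ln n]$,
\begin{equation}\label{eq:llt}
Q^n\1_{[y,y+\Delta)}(z)\sim\kappa R(z)\,y\Delta\,n^{-3/2}.
\end{equation}
\end{thm}

Call $f:\R\to[0,\infty)$ \emph{regular} if $e^{-y}f(y)$ is non-increasing.
For such functions, Theorem~\ref{thm:walk} can be integrated.

\begin{lem}\label{lem:regular}
Let $z\ge0$. If $f$ is regular and $n\ge1$, then
\begin{equation}\label{eq:Qbound}
Q^nf(z)\le C(1+z)\,n^{-3/2}\int_{-1}^\infty(2+y)f(y)\,dy.
\end{equation}
Suppose that $n\to\infty$ and that the regular function $f$ varies with $n$ so that
\begin{equation}\label{eq:three}
\int y_+f(y)\,dy\to\alpha<\infty,\qquad \ln n\int f(y)\,dy\to0,\qquad \frac{\ln n}{\sqrt n}\int y^2f(y)\,dy\to0.
\end{equation}
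Then $n^{3/2}Q^nf(z)\to\kappa\alpha R(z)$.
\end{lem}

\begin{proof}
Let $\Delta\in(0,1]$ and $B_i=[i\Delta,(i+1)\Delta)$. By regularity,
\begin{equation}\label{eq:cells}
\frac{e^{-2\Delta}}{\Delta}\int_{B_{i+1}}f\ \le\ f(y)\ \le\ \frac{e^{2\Delta}}{\Delta}\int_{B_{i-1}}f,\qquad y\in B_i.
\end{equation}
With $\Delta=1$, \eqref{eq:ballot} gives
\begin{equation}\label{eq:onecell}
Q^n(f\1_{[i,i+1)})(z)\le C(1+z)\,n^{-3/2}\int_{i-1}^i(2+y)f(y)\,dy,\qquad i=0,1,\dots
\end{equation}
Summing over $i$ proves \eqref{eq:Qbound}.

Now assume \eqref{eq:three} and fix $\Delta\in(0,1]$.
The last two conditions imply that the integral of $(2+y)f(y)$ over $[-1,\ln n+2]\cup[\sqrt n/\ln n-2,\infty)$ tends to $0$.
This has two consequences.
By \eqref{eq:onecell}, the cells $B_i$ with $i\Delta\notin J_n$ contribute $o(n^{-3/2})$ to $Q^nf(z)$.
Also, for either choice of sign,
\[
\sum_{i:\,i\Delta\in J_n}i\Delta\int_{B_{i\pm1}}f=\int y_+f(y)\,dy+o(1)\to\alpha.
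\]
Applying \eqref{eq:llt} and \eqref{eq:cells} to the cells with $i\Delta\in J_n$, we find that all limit points of $n^{3/2}Q^nf(z)$ lie between $e^{-2\Delta}\kappa\alpha R(z)$ and $e^{2\Delta}\kappa\alpha R(z)$.
Let $\Delta\to0$.
\end{proof}

\section{Some properties of the weighted solution}

For $a\in(0,1]$ define
\[
q^a_t(x)=1-\E\prod_{v\in\Y_t}\big(1-a\1_{\{x+v<0\}}\big),\qquad U^a_t(x)=e^xq^a_t(x),
\]
and introduce the mass and the first moment
\[
I^a(t)=\int U^a_t(x)\,dx,\qquad m^a(t)=\int x_+U^a_t(x)\,dx.
\]
We omit the superscript when $a=1$; thus $q_t(x)=\P(x+\min\Y_t<0)$.
Other values of $a$ serve only to show that $\alpha>0$.
The function $U^a_t$ is regular, $U^a_t(x)\le e^x$, and $aq_t\le q^a_t\le q_t$.

The branching property gives
\begin{equation}\label{eq:branch}
1-q^a_{t+s}(x)=\E\prod_{v\in\Y_s}\big(1-q^a_t(x+v)\big).
\end{equation}
For $p_i\in[0,1]$ we have $0\le\sum p_i-\big(1-\prod(1-p_i)\big)\le(\sum p_i)^2$.
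Together with \eqref{eq:mto}, this yields
\begin{gather}
U^a_{t+s}\le P_sU^a_t,\label{eq:sub}\\
0\le r^a_t(x):=P_1U^a_t(x)-U^a_{t+1}(x)\le e^x\,\E\Big(\sum_{v\in\Y_1}q^a_t(x+v)\Big)^2.\label{eq:r}
\end{gather}
In particular $U^a_t\le P_tU^a_0$, where $U^a_0(x)=ae^x\1_{\{x<0\}}$. Therefore
\begin{equation}\label{eq:free}
I^a(t)\le a,\qquad \int x^2U^a_t(x)\,dx\le a(2+\sigma^2t),\qquad m^a(t)\le a\sqrt{2+\sigma^2t}.
\end{equation}

The first lemma is a Duhamel formula with a barrier at $-\ell$.
Below the barrier, the trivial bound $U^a_t\le e^{-\ell}$ is all we need.

\begin{lem}\label{lem:duhamel}
Let $\ell\ge0$ and let $n\in[1,t]$ be an integer. For $z\ge0$,
\begin{equation}\label{eq:duhamel}
U^a_t(z-\ell)=Q^n[U^a_{t-n}(\cdot-\ell)](z)-\sum_{k=0}^{n-1}Q^k[r^a_{t-1-k}(\cdot-\ell)](z)+b,\qquad 0\le b\le e^{-\ell}.
\end{equation}
Consequently, for all $z\in\R$,
\begin{equation}\label{eq:upper}
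U^a_t(z-\ell)\le e^{-\ell}+C(1+z_+)\,n^{-3/2}\big[m^a(t-n)+(2+\ell)I^a(t-n)\big].
\end{equation}
\end{lem}

\begin{proof}
By the definition of $r^a_{t-1}$, for $z\ge0$,
\[
U^a_t(z-\ell)=Q[U^a_{t-1}(\cdot-\ell)](z)-r^a_{t-1}(z-\ell)+\E\big[U^a_{t-1}(z+S_1-\ell);\,z+S_1<0\big].
\]
The last term lies between $0$ and $e^{-\ell}(1-Q1(z))$.
Iterating $n$ times and using $\sum_{k<n}Q^k(1-Q1)\le1$, we get \eqref{eq:duhamel}.
For $z\ge0$, \eqref{eq:upper} follows by dropping the sum and applying \eqref{eq:Qbound}.
For $z<0$ it follows from $U^a_t(x)\le e^x$.
\end{proof}

The second lemma says that the nonlinear term is localized at the front.
Since $N(\delta')\le N(0)+N(\delta)$ for $0<\delta'<\delta$, we may assume that $\delta\le\la_*/2$ in (A4).
Put $\eta=\delta/(2\la_*)\in(0,\frac14]$.

\begin{lem}\label{lem:rem}
Suppose that $B\ge1$ and $U^a_t(z-\ell)\le Be^{-\ell}(1+z_+)$ for all $z\in\R$. Then
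\[
r^a_t(z-\ell)\le CB^2e^{-\ell}e^{-\eta|z|},\qquad z\in\R.
\]
\end{lem}

\begin{proof}
For $z\le0$, \eqref{eq:r} gives $r^a_t(z-\ell)\le e^{z-\ell}\,\E N(0)^2$, which is enough.
Next, for all $z\in\R$,
\[
q^a_t(z-\ell)\le\min\{1,B(1+z_+)e^{-z}\}\le CBe^{-\beta z},\qquad \beta\in\{2\eta,\,1-\eta\}.
\]
Use one value of $\beta$ in each factor of the square in \eqref{eq:r}. This gives
\[
r^a_t(z-\ell)\le CB^2e^{-\ell}e^{-\eta z}\,\E\big[N(\delta)N((1-\eta)\la_*)\big].
\]
Both factors in the expectation are at most $N(0)+N(\la_*)$.
Their product is therefore at most $N(\delta)N(\la_*)+N(0)^2+N(0)N(\la_*)$, which is integrable by (A4).
\end{proof}

Write $\ell_t=\frac32\ln t$.

\begin{prop}\label{prop:moment}
The function $m$ is bounded and converges to a limit $\alpha\in(0,\infty)$. Moreover,
\begin{equation}\label{eq:mass}
I(t)\le C(1+\ell_t)\,t^{-1/2},\qquad t\ge1.
\end{equation}
\end{prop}

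\begin{proof}
Let $t\ge1$. Take $n=\lfloor t\rfloor$ in \eqref{eq:upper} and use \eqref{eq:free}. We obtain the crude bound
\begin{equation}\label{eq:crude}
U^a_t(z-\ell)\le C(1+\ell)e^{-\ell}(1+z_+),\qquad z\in\R,\quad \ell=\ln(t^{3/2}/a).
\end{equation}
For $a=1$ it implies
\begin{equation}\label{eq:crude1}
U_t(x)\le C(1+\ell_t)(1+\ell_t+|x|)\,t^{-3/2},\qquad x\in\R.
\end{equation}

\emph{Convergence.}
For $s\in[0,1]$, put $g_s(x)=\E(x-S_s)_+-x_+$. By Fubini's theorem,
\begin{equation}\label{eq:tanaka}
\int x_+P_sU^a_t(x)\,dx=m^a(t)+\int g_s(x)U^a_t(x)\,dx.
\end{equation}
Since $S$ is centered, $0\le g_s(x)\le g_1(x)\le\E(|S_1|-|x|)_+$, and the last expression decays exponentially in $|x|$.
Hence \eqref{eq:sub} and \eqref{eq:crude1} give
\[
m(t+s)\le m(t)+C(1+\ell_t)^2t^{-3/2},\qquad t\ge1,\ s\in[0,1].
\]
It follows that
\[
\sup_{t'\ge t}m(t')\le m(t)+C\sum_{k\ge0}(1+\ell_{t+k})^2(t+k)^{-3/2},
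\]
and the sum tends to $0$ as $t\to\infty$.
Thus $m$ is bounded and $\limsup m\le\liminf m$, so the limit $\alpha$ exists.

\emph{Mass.}
Split the integral $I(t)$ at $-\ell_t$ and at $\sqrt t$.
The left part is at most $e^{-\ell_t}$, and the right part is at most $m(t)/\sqrt t$.
The middle part is at most $C(1+\ell_t)t^{-1/2}$ by \eqref{eq:crude1}.
This proves \eqref{eq:mass}.

\emph{Positivity.}
We let $a$ be small, so that the nonlinear loss is of higher order in $a$.
Let $k\ge1$ be an integer and $\ell=\ln(k^{3/2}/a)$.
By \eqref{eq:tanaka}, \eqref{eq:crude} and Lemma~\ref{lem:rem},
\[
m^a(k)-m^a(k+1)\le\int x_+r^a_k(x)\,dx\le C(1+\ell)^2e^{-(1+\eta)\ell}\le Ca^{1+\eta/2}k^{-3/2}.
\]
Sum over $k$, and recall that $am\le m^a\le m$. We get
\[
\alpha\ge a\,m(1)-Ca^{1+\eta/2}.
\]
As $\P(S_1<0)>0$, the configuration $\Y_1$ has a negative point with positive probability, so $m(1)>0$.
The right side is therefore positive for small $a$.
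\end{proof}

\section{On the tail of the left-most particle}

\begin{prop}\label{prop:tail}
Let $\ell=\ell_t+o(1)$ as $t\to\infty$. For every $z\ge0$,
\[
\limsup_{t\to\infty}\big|e^zq_t(z-\ell)-\kappa\alpha R(z)\big|\le C(1+z)^{2/3}.
\]
\end{prop}

\begin{proof}
We first remove the logarithm from the crude bound.
For real $j\ge2$, apply \eqref{eq:upper} at time $j$, with barrier $-\ell_j$ and $n=\lfloor j/2\rfloor$.
The bracket there is bounded by Proposition~\ref{prop:moment}.
Hence $U_j(y-\ell_j)\le Ce^{-\ell_j}(1+y_+)$ for all $y$, and Lemma~\ref{lem:rem} gives
\begin{equation}\label{eq:rsharp}
r_j(y-\ell)\le Cj^{-3/2}e^{-\eta|y-d_j|},\qquad d_j=\ell-\ell_j,\quad y\in\R.
\end{equation}
The right side is a regular function of $y$.

Now fix $z\ge0$, let $t$ be large, and put $n=\lfloor t-t^{1/3}\rfloor$ and $s=t-n\sim t^{1/3}$.
We have $e^zq_t(z-\ell)=e^\ell U_t(z-\ell)$ and $e^\ell\sim t^{3/2}\sim n^{3/2}$.
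So we multiply \eqref{eq:duhamel} by $e^\ell$ and treat its three terms in turn.

The boundary term satisfies $0\le e^\ell b\le1$.

For the linear term, let $f=U_s(\cdot-\ell)$.
By Proposition~\ref{prop:moment} and \eqref{eq:free},
\[
\int f=I(s)=O(t^{-1/6}\ln t),\qquad
\int y_+f=m(s)+O(\ell I(s))\to\alpha,\qquad
\int y^2f=O(t^{1/3}).
\]
Thus \eqref{eq:three} holds, and $e^\ell Q^nf(z)\to\kappa\alpha R(z)$ by Lemma~\ref{lem:regular}.

In the nonlinear term, write $j=t-1-k$, so that $j$ runs over $s,s+1,\dots,t-1$.
If $j\ge t/2$, then $|d_j|\le2$, and \eqref{eq:rsharp} gives $e^\ell r_j(y-\ell)\le Ce^{-\eta|y|}$.
By \eqref{eq:Qbound}, these indices contribute at most
\[
C+C\sum_{k\ge1}\min\{1,(1+z)k^{-3/2}\}\le C(1+z)^{2/3}.
\]
If $j<t/2$, then $k\ge t/4$ and $0\le d_j\le\ell$.
By \eqref{eq:Qbound} and \eqref{eq:rsharp}, these indices contribute at most
\[
C(1+z)(1+\ell)\sum_{i\ge0}(s+i)^{-3/2}\le C(1+z)(1+\ell)\,s^{-1/2},
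\]
which tends to $0$ as $t\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For integers $k\ge0$, let $W_k=\sum_{v\in\Y_k}e^{-v}$, and note that $D_k=\sum_{v\in\Y_k}ve^{-v}$.

\begin{lem}\label{lem:mart}
Almost surely, $W_k\to0$, $\min\Y_k\to+\infty$, and $D_k\to D_\infty\in[0,\infty)$.
\end{lem}

\begin{proof}
The non-negative martingale $W_k$ converges, and $e^{-\min\Y_k}\le W_k$.
Hence, almost surely, the time $T_A=\inf\{k:\min\Y_k<-A\}$ is infinite for some integer $A\ge1$.
For $f\ge0$, put
\[
H_k(f)=\1_{\{T_A>k\}}\sum_{v\in\Y_k}e^{-v}f(v+A).
\]
By \eqref{eq:mto}, $\E[H_{k+1}(f)\mid\Y_0,\dots,\Y_k]\le H_k(Qf)$.
Taking $f=1$ gives $\E H_k(1)\le\P(\tau_A>k)\to0$.
So on $\{T_A=\infty\}$ we have $W_k\to0$, and therefore $\min\Y_k\to+\infty$.
Taking $f=R$ and using \eqref{eq:R}, we see that $H_k(R)$ is a non-negative supermartingale, so it has a finite limit.
Since $R(v+A)\sim v$ as $v\to\infty$, the sequence $D_k$ has the same limit on $\{T_A=\infty\}$.
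\end{proof}

Put $F_t(x)=1-q_t(x-\ell_t)$. For an integer $k\ge0$, \eqref{eq:branch} reads
\[
F_{t+k}(x)=\E\prod_{v\in\Y_k}\big(1-q_t(x+v-\ell_{t+k})\big).
\]
By Proposition~\ref{prop:tail} and \eqref{eq:R}, there are Borel functions $p_\pm:\R\to[0,1]$, independent of $k$, such that
\[
p_-(z)\le\liminf_{t\to\infty}q_t(z-\ell_{t+k})\le\limsup_{t\to\infty}q_t(z-\ell_{t+k})\le p_+(z),\qquad z\in\R,
\]
and $p_\pm(z)\sim\kappa\alpha ze^{-z}$ as $z\to\infty$.
Since $\Y_k$ is finite, Fatou's lemma gives
\[
\E\prod_{v\in\Y_k}\big(1-p_+(x+v)\big)\le\liminf_{t\to\infty}F_t(x)\le\limsup_{t\to\infty}F_t(x)\le\E\prod_{v\in\Y_k}\big(1-p_-(x+v)\big).
\]
Let $k\to\infty$. By Lemma~\ref{lem:mart}, almost surely,
\[
-\sum_{v\in\Y_k}\ln\big(1-p_\pm(x+v)\big)=(1+o(1))\,\kappa\alpha e^{-x}(xW_k+D_k)\to\kappa\alpha e^{-x}D_\infty.
\]
Bounded convergence now yields
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}F_t(x)=\E\exp\big(-\kappa\alpha e^{-x}D_\infty\big),\qquad x\in\R.
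\end{equation}
This limit is at most $1-p_-(x)$, which is less than $1$ for large $x$. Hence $\P(D_\infty=0)<1$.

Let $C_*=\la_*^{-1}\ln(\kappa\alpha)$.
Since $\min\Y_t=\la_*(M_t+c_*t)$, we have
\[
\P(M_t+\theta(t)\ge-x)=F_t\big(\la_*(x+C_*)\big),
\]
and statement~1 follows from \eqref{eq:limit}.
Statement~2 is \eqref{eq:INW} with $f=\1_{[0,\infty)}$, together with spatial homogeneity.
It shows that $q_t(x)=1-u(c_*t+x/\la_*,t)$, which gives \eqref{eq:constant}.
Statements~1 and~2 together give $u(x+\theta(t),t)\to\phi(x)$.

By its definition, $\phi$ is continuous and non-decreasing, with $\phi(+\infty)=1$ and $\phi(-\infty)=\P(D_\infty=0)$.
As $u$ is monotone in $x$, the convergence to $\phi$ is locally uniform.
Finally, fix $s\ge0$. By the branching property,
\[
u\big(x+\theta(t+s),t+s\big)=\E\prod_{y\in\X_s}u\big(x+y+\theta(t+s),t\big).
\]
Let $t\to\infty$. Since $\theta(t+s)-\theta(t)\to c_*s$, we obtain $\phi(x)=\E\prod_{y\in\X_s}\phi(x+y+c_*s)$, that is,
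\[
\phi(x-c_*s)=\E_{\{x\}}\prod_{y\in\X_s}\phi(y).
\]
By \eqref{eq:INW}, the right side solves \eqref{eq:S} with initial value $\phi$.
This proves statement~3. \qed

\end{document}
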